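\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SCI}{\operatorname{SCI}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[de]{Remark}

\title{Computing the Roots of the Quintic in Two Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Solvability Complexity Index of polynomial root finding for towers of generally convergent iterations in the sense of Doyle and McMullen. In degrees four and five this index was known to be $2$ or $3$. We prove that it is $2$, and that two iterations yield all the roots. The reason is that a single fourth root reduces the quintic to the icosahedral equation, where Klein's reduction takes two square roots. For the quintic, the least possible degrees of the two iterated maps are $4$ and $31$. We also express the index of every algebraic function of one variable in terms of its Galois group, and we give explicit formulas for the new reduction.
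\end{abstract}
\maketitle

\section{Introduction and Main Results}

Newton's method for a polynomial of degree three or more can fail on an open set of polynomials and starting points. Smale \cite{Sm} asked whether some other rational iteration converges to a root for an open dense set of such data. Shub and Smale \cite{SS} showed that this is possible if complex conjugation is allowed. Without conjugation, McMullen \cite{Mc1,Mc2} proved that it is possible only up to degree three.

Doyle and McMullen \cite{DM} then allowed several iterations in series, each of which may use the limits of the earlier ones. They proved that such a \emph{tower} can solve the general equation of degree $d$ if and only if $d\le5$. Their work is a model for the Solvability Complexity Index (SCI) of Hansen \cite{Ha}, which counts the successive limits that a problem requires. Ben-Artzi, Colbrook, Hansen, Nevanlinna and Seidel \cite[Sect.~8]{AHS} placed root finding in the SCI Hierarchy and described towers of height three for the quartic and the quintic. Together with McMullen's theorem this settles every degree except $4$ and $5$, where the values $2$ and $3$ remain possible.

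For the quintic, the count of three goes back to Klein \cite{Kl}. One extracts the square root of the discriminant, then an \emph{accessory} square root which does not lie in the splitting field, and finally one solves the icosahedral equation. By a theorem of Kronecker and Klein, the accessory step cannot be omitted; see \cite{Na,Se1} for modern accounts. Crass \cite{Cr1,Cr2} refined the last iteration so that it returns all five roots, but it still has to be preceded by the reduction to a one-parameter equation. We show that the accessory irrationality can be chosen so that it costs no limit of its own.

Section \ref{s:intro1} states the results for polynomials of degree at most five, and Section \ref{s:intro2} those for arbitrary algebraic functions.

\subsection{The quartic and the quintic}\label{s:intro1}
Throughout, $k=\C(V)$ is the function field of an irreducible complex variety $V$, the space of inputs. Finite extensions of $k$ are again fields of this kind and are taken inside a fixed algebraic closure $\bar k$. The next two definitions are those of \cite[Sects.~3, 4]{DM}.

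\begin{de}[Generally convergent algorithm]
A \emph{purely iterative algorithm} over $k$ is an element $T\in k(z)$ of degree at least two, viewed as a family of rational maps $T_v$, $v\in V$. It is \emph{generally convergent} if the iterates $T_v^n(z)$ converge for all $(v,z)$ in an open dense subset of $V\times\PP^1(\C)$. Its \emph{output} consists of the pairs $(v,\zeta)$ such that $\zeta$ is the limit for a non-empty open set of $z$. Over a Zariski open subset of $V$, the output is a finite union of irreducible varieties that are finite over $V$. Their function fields are the \emph{output fields} of $T$.
\end{de}

\begin{de}[Tower, height]
A \emph{tower of height $n$} consists of fields $k=k_0\subset\dots\subset k_n$ and generally convergent algorithms $T_j\in k_{j-1}(z)$ such that $k_j$ is an output field of $T_j$. It is \emph{irreducible} if every $T_j$ has irreducible output. It \emph{computes} a finite extension $E/k$ if $E$ embeds in $k_n$ over $k$. The least height of a tower computing $E/k$ is denoted by $h(E/k)\in\{0,1,\dots,\infty\}$.
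\end{de}

An irreducible tower gives the elements of $E$ as fixed rational functions of the input and the $n$ limits, whichever limits the starting points select. Our towers will be irreducible, while our lower bounds hold for all towers.

Let $N_d=\C(x_1,\dots,x_d)$ and let $K_d$ be its subfield of symmetric functions. The \emph{general polynomial} of degree $d$ is $\prod_j(x-x_j)\in K_d[x]$, and the index of root finding is
\[
\SCI_d:=h(K_d(x_1)/K_d).
\]

\begin{theorem}\label{th:main}
\begin{enumerate}[\rm(i)]
\item For every $k$ and every separable $p\in k[x]$ of degree at most five, an irreducible tower of height at most two computes the splitting field of $p$.
\item For $d\in\{4,5\}$, no tower of height one computes a root of the general polynomial.
\item If a tower $(T_1,T_2)$ computes a root of the general quintic, then $\deg T_1\ge4$ and $\deg T_2\ge31$. There is an irreducible such tower with $\deg T_1=4$ and $\deg T_2=31$, in which $T_1$ is Newton's method for a fourth root.
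\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item Part (ii) is due to McMullen and Doyle--McMullen \cite{Mc1,DM}; we reprove it with a lemma that is needed for (iii). For $d=4$, a tower of height two can also be assembled from the Galois-theoretic criterion of \cite{DM}. The essential new case of (i) is $d=5$.
\item The icosahedral map of \cite{DM} has degree $11$, but its attracting cycles have period two. The convergent iteration is its second iterate, of degree $121$.
\item As in \cite{DM}, each limit belongs to one rational map in one variable. Section \ref{s:par} determines the index when independent iterations may share a limit.
\end{enumerate}
\end{remark}

\subsection{Arbitrary algebraic functions}\label{s:intro2}
A \emph{M\"obius group} is a group isomorphic to a finite subgroup of $\PGL_2(\C)$. These are the cyclic groups, the dihedral groups (including $C_2^2$), $A_4$, $S_4$ and $A_5$. Subgroups and quotients of M\"obius groups are M\"obius groups.

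For finite groups $H\subset G$, let $\ell(G,H)$ be the least $n$ for which there is a chain
\[
G=G_0\trianglerighteq G_1\trianglerighteq\dots\trianglerighteq G_n,\qquad G_n\subset H,
\]
whose quotients $G_{j-1}/G_j$ are M\"obius groups. We put $\ell(G,H)=\infty$ if there is no such chain. Doyle and McMullen characterised the extensions of finite height. The following theorem makes their criterion quantitative.

\begin{theorem}\label{th:general}
Let $E/k$ be finite with Galois closure $N$, and let $G=\Gal(N/k)$ and $H=\Gal(N/E)$. Then
\[
\ell(G,H)\le h(E/k)\le2\,\ell(G,H).
\]
If $\dim V=1$, then $h(E/k)=\ell(G,H)$. For every finite value of $\ell(G,H)$, each of the two bounds is attained by some extension.
\end{theorem}

\section{Preliminaries}

\subsection{M\"obius extensions}
The following notion, and the facts in Lemma \ref{l:mob}, are taken in substance from \cite{DM,Se1}. We include proofs for convenience.

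\begin{de}[M\"obius extension]
A finite Galois extension $L/k$ is \emph{M\"obius} if there are an injective homomorphism $\rho:\Gal(L/k)\to\PGL_2(\C)$ and a point $w\in\PP^1(L)$ with
\begin{equation}\label{eq:w}
\sigma(w)=\rho(\sigma)^{-1}w\qquad\text{for all }\sigma\in\Gal(L/k).
\end{equation}
\end{de}

If $r^n\in k$, then $k(r)/k$ is M\"obius with $w=r$. If $L/k$ is M\"obius and $F/k$ is finite, then $LF/F$ is M\"obius with the same $w$. We refer to the second fact as \emph{base change}.

\begin{lemma}\label{l:mob}
Let $L/k$ be finite Galois and let $\rho:\Gal(L/k)\to\PGL_2(\C)$ be an injective homomorphism.
\begin{enumerate}[\rm(i)]
\item If \eqref{eq:w} holds, there is $\phi\in\PGL_2(L)$ with $\sigma(\phi)=\rho(\sigma)^{-1}\phi$ for all $\sigma$.
\item There is an extension $F/k$ of degree at most two such that $LF/F$ is M\"obius. If $\dim V=1$, one can take $F=k$.
\end{enumerate}
\end{lemma}

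\begin{proof}
(i) Let $W\in L^2$ represent $w$. Represent $\rho(\sigma)$ by a matrix $M_\sigma\in\mathrm{GL}_2(L)$, scaled so that $M_\sigma\sigma(W)=W$. Both $M_\sigma\sigma(M_\tau)$ and $M_{\sigma\tau}$ represent $\rho(\sigma\tau)$ and send $\sigma\tau(W)$ to $W$, so they are equal. Hilbert's Theorem 90 for $\mathrm{GL}_2$ gives an invertible matrix $\Phi$ with $M_\sigma\sigma(\Phi)=\Phi$. Let $\phi$ be its class.

(ii) By Galois descent, the matrices $X\in\mathfrak{sl}_2(L)$ with $\sigma(X)=\rho(\sigma)^{-1}X\rho(\sigma)$ for all $\sigma$ form a three-dimensional $k$-space which spans $\mathfrak{sl}_2(L)$. On this space $\det$ is a quadratic form with values in $k$. It has a non-trivial zero $X$ over an extension $F$ of degree at most two, and over $k$ itself if $\dim V=1$, by Tsen's theorem. The kernel of $X$ is a point of $\PP^1(LF)$ which satisfies \eqref{eq:w} for $LF/F$.
\end{proof}

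The main step towards Theorem \ref{th:main} is the following algebraic result, proved in Section \ref{s:radical}.

\begin{theorem}[One radical suffices]\label{th:radical}
Let $p\in k[x]$ be monic and separable of degree five, with splitting field $N$ and discriminant $\Delta$. There is $r\in\bar k$ with $r^4\in k$ such that $\sqrt\Delta\in k(r)$ and $N(r)/k(r)$ is M\"obius.
\end{theorem}

\subsection{Rigidity and rational dynamics}
All lower bounds rest on the following theorem.

\begin{theorem}[{\cite{Mc1}, \cite[Sects.~3, 4]{DM}}]\label{th:rigid}
Let $T\in k(z)$ be generally convergent. Then $T=\phi^{-1}f\phi$ for some $f\in\C(z)$ and $\phi\in\PGL_2(\bar k)$. The output fields of $T$ are the fields $k(\phi^{-1}(a))$, where $a$ runs through the finite set $A$ of those fixed points of $f$ that are the limit of a non-empty open set of orbits.
\end{theorem}

For $\sigma\in\Gal(\bar k/k)$, the map $\rho(\sigma)=\phi\,\sigma(\phi)^{-1}$ commutes with $f$. It permutes the periodic points of $f$ and therefore lies in $\PGL_2(\C)$. It follows that $\rho$ is a homomorphism, and that the field $L$ generated over $k$ by $\phi$ is M\"obius with $w=\phi(0)$. We call $L$ the \emph{field of $T$}. It contains every output field of $T$, and $\Gal(L/k)$ is isomorphic to a group of M\"obius transformations commuting with $f$.

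We call $f\in\C(z)$ \emph{reliable with attractor $A$} if $A$ is a finite set of attracting fixed points whose basins together have full measure. For maps of degree at least two we use three standard facts; see \cite[\S\S8, 12, 19]{Mi} and \cite{Ly}.
\begin{enumerate}[(D1)]
\item Every attracting cycle attracts a critical point.
\item Some fixed point is repelling or has multiplier $1$.
\item If $f$ has an attracting cycle, and every critical orbit is finite or converges to an attracting cycle, then almost every orbit converges to an attracting cycle.
\end{enumerate}
For example, Newton's map for $z^m-1$, $m\ge2$, is reliable with the $m$-th roots of unity as attractor. Its only other possible critical point is $0$, which is mapped to the repelling fixed point $\infty$.

\subsection{Classification of the root finding problem}
Theorem \ref{th:main} fills in the remaining values of the index.

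\begin{cor}\label{c:class}
One has
\[
\SCI_d=\begin{cases}1,&d=2,3,\\2,&d=4,5,\\\infty,&d\ge6.\end{cases}
\]
\end{cor}

\begin{proof}
The first line is in \cite{Mc1} and the last in \cite{DM}. The second is Theorem \ref{th:main} (i), (ii).
\end{proof}

\section{Reduction of the quintic by a single radical}\label{s:radical}

In this section we prove Theorem \ref{th:radical}. We first recall Klein's reduction to an isotropic vector of the trace form. We then show that this form relates to the discriminant in such a way that one fourth root produces the vector.

Let $x_1,\dots,x_5$ be the roots of $p$ and $\delta=\prod_{i<j}(x_i-x_j)$, so that $\delta^2=\Delta$. We regard $\Gal(N/k)$ as a subgroup of $S_5$ through $\sigma(x_j)=x_{\sigma(j)}$. For a finite extension $F/k$ put
\[
U_F=\Big\{y\in(NF)^5\,\Big|\,\sum_jy_j=0,\ \ \sigma(y_j)=y_{\sigma(j)}\text{ for all $j$ and all }\sigma\in\Gal(NF/F)\Big\}.
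\]
By Galois descent, $U_k$ has dimension four over $k$, and $U_F=U_k\otimes_kF$. The \emph{trace form} and its bilinear form,
\[
q(y)=\sum_jy_j^2,\qquad b(y,y')=\sum_jy_jy_j',
\]
take values in $F$ on $U_F$.

\begin{lemma}[Klein]\label{l:klein}
If $\delta\in F$ and $q$ has a non-trivial zero in $U_F$, then $NF/F$ is M\"obius.
\end{lemma}

\begin{proof}
The equations $\sum y_j=\sum y_j^2=0$ define a smooth quadric surface $Q\cong\PP^1\times\PP^1$ in $\PP^4$. The group $A_5$ acts faithfully on $Q$ by $(\sigma\cdot y)_j=y_{\sigma^{-1}(j)}$. Since $A_5$ is simple, it preserves both rulings and acts faithfully on at least one of the two factors. Let $\pi:Q\to\PP^1$ be the projection to that factor and $\rho:A_5\to\PGL_2(\C)$ the action on it.

Since $\delta\in F$, we have $\Gal(NF/F)\subset A_5$. A non-trivial zero $y\in U_F$ of $q$ is a point of $Q(NF)$ with $\sigma(y)=\sigma^{-1}\cdot y$. As $\pi$ is defined over $\C$, the point $w=\pi(y)$ satisfies \eqref{eq:w}.
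\end{proof}

The next lemma uses restriction to a Sylow $2$-subgroup, a method familiar from Serre's work on trace forms \cite{Se2}.

\begin{lemma}\label{l:sim}
There are $y,y'\in U_k$, not both zero, such that $q(y')=\Delta\,q(y)$.
\end{lemma}

\begin{proof}
We must show that the quadratic form $q(y')-\Delta q(y)$ on $U_k\oplus U_k$ is isotropic. By Springer's theorem \cite[Ch.~VII, Thm.~2.7]{Lam}, it suffices to prove this over an extension of odd degree. We take the fixed field $F$ of a Sylow $2$-subgroup $P$ of $\Gal(N/k)$. After renumbering the roots, $P$ is contained in the Sylow $2$-subgroup $\langle(13),(12)(34)\rangle$ of $S_5$. Put $u=x_1-x_3$, $v=x_2-x_4$ and
\[
y=(u,v,-u,-v,0),\qquad y'=\delta\,(v,u,-v,-u,0).
\]
As polynomials in $x_1,\dots,x_5$, the triple $(u,v,\delta)$ is sent to $(-u,v,-\delta)$ by $(13)$ and to $(v,u,\delta)$ by $(12)(34)$. Hence both generators satisfy $\sigma(y_j)=y_{\sigma(j)}$ and $\sigma(y'_j)=y'_{\sigma(j)}$ identically, and so does every element of $P$. Thus $y,y'\in U_F$. Finally $y\ne0$ and $q(y')=2\Delta(u^2+v^2)=\Delta q(y)$.
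\end{proof}

\begin{proof}[Proof of Theorem \ref{th:radical}]
By Lemma \ref{l:klein}, it is enough to find $r$ with $r^4\in k$ such that $\delta\in k(r)$ and $q$ is isotropic over $k(r)$.

If $q$ is isotropic over $k(\delta)$, take $r=\delta$. If $\delta\in k$, take for $r$ a square root of an element of $k$ such that $q$ is isotropic over $k(r)$. So assume that $\delta\notin k$ and that $q$ is anisotropic over $k(\delta)$.

With $y,y'$ from Lemma \ref{l:sim}, the vector $e=y'+\I\delta y$ is non-zero, and
\[
q(e)=q(y')-\Delta q(y)+2\I\delta\,b(y,y')=2\I\delta\,b(y,y').
\]
Therefore $b(y,y')\neq0$. Since $\dim U_k=4$, there is a non-zero $y''\in U_k$ orthogonal to $y$ and $y'$, and $q(y'')\ne0$ by anisotropy. Choose $r$ with
\begin{equation}\label{eq:r}
r^2=-\frac{2\I\,b(y,y')}{q(y'')}\,\delta .
\end{equation}
Then $r^4\in k$ and $\delta\in k(r)$. The vector $Y=e+ry''\in U_{k(r)}$ satisfies $q(Y)=q(e)+r^2q(y'')=0$. It is non-zero because $b(Y,y'')=r\,q(y'')\ne0$.
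\end{proof}

\section{Rational maps with M\"obius symmetry}

To obtain a whole M\"obius extension from one iteration, we need a symmetric map whose attractor is a free orbit. Crass \cite{Cr1,Cr2} computed icosahedral maps with attracting cycles of this kind. Here we prove existence for every M\"obius group. For $A_5$ we work in the same family of maps of degree $31$.

\begin{lemma}\label{l:centre}
Let $C\subset\PP^1(\C)$ have $n\ge3$ points, and let $m_c$, $c\in C$, be non-zero complex numbers with sum $1$. Define $f$ by
\begin{equation}\label{eq:centre}
\frac1{z-f(z)}=\sum_{c\in C}\frac{m_c}{z-c},
\end{equation}
where $1/(z-\infty)=0$. Then $f$ has degree $n-1$ and fixes each $c\in C$ with multiplier $1-1/m_c$. It commutes with every M\"obius transformation that preserves $C$ and the weights.
\end{lemma}

\begin{proof}
Relation \eqref{eq:centre} is preserved when an affine map is applied to $z$, $f(z)$ and $C$. The same holds for $z\mapsto1/z$, because $\sum m_c=1$ and
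\[
\frac1{1/z-1/c}=z-\frac{z^2}{z-c}.
\]
This proves the last claim, and it allows us to assume $\infty\notin C$. The right-hand side of \eqref{eq:centre} is then $P/F$, where $F=\prod_c(z-c)$ and $P$ is monic of degree $n-1$ and coprime to $F$. Thus $f=(zP-F)/P$ has degree $n-1$. Near $c$ we have $f(z)=z-(z-c)/m_c+O((z-c)^2)$.
\end{proof}

\begin{prop}\label{p:free}
Every non-trivial finite group $\Gamma\subset\PGL_2(\C)$ commutes with a reliable map whose attractor is a single orbit of $|\Gamma|$ points.
\end{prop}

\begin{proof}
\emph{Step 1: Cyclic and dihedral groups.} Let $m=|\Gamma|$ and $\zeta=e^{2\pi\I/m}$. Up to conjugacy, $\Gamma$ is generated by $\zeta z$, or by $\zeta^2z$ and $\zeta/z$. In both cases it acts simply transitively on the $m$-th roots of unity. Halley's map for $z^m-1$ and its derivative are
\[
f(z)=z\,\frac{(m-1)z^m+m+1}{(m+1)z^m+m-1},\qquad
f'(z)=\frac{(m^2-1)(z^m-1)^2}{((m+1)z^m+m-1)^2}.
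\]
The map $f$ commutes with $\zeta z$ and $1/z$. All its $2m$ critical points, counted with multiplicity, lie at the roots of unity, and these are fixed. The claim follows from (D1) and (D3).

\emph{Step 2: A family of polyhedral maps.} Now let $\Gamma$ be $A_4$, $S_4$ or $A_5$. Let $O_1$ and $O_2$ be the orbits of vertices and face centres of the polyhedron. Their sizes $(n_1,n_2)$ are $(4,4)$, $(6,8)$ or $(12,20)$, so $n_1+n_2=|\Gamma|/2+2$. For $t\in\C\setminus\{0,1\}$, let $f_t$ be the map of Lemma \ref{l:centre} with weights $t/n_1$ on $O_1$ and $(1-t)/n_2$ on $O_2$. It commutes with $\Gamma$ and has degree $|\Gamma|/2+1$. Hence it has $|\Gamma|$ critical points, counted with multiplicity.

\emph{Step 3: An attracting cycle.} Choose the coordinate so that $0\in O_1$ and the stabiliser of $0$ is generated by $\gamma(z)=\zeta z$, of order $e$. Then
\[
f_t(z)=z\Big(1-\frac1{tS_1(z)+(1-t)S_2(z)}\Big),\qquad
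S_j(z)=\frac1{n_j}\sum_{c\in O_j}\frac z{z-c}.
\]
Note that $S_1(0)=1/n_1$ and $S_2(0)=0$. Put $s=1/(1-\zeta)$. Outside a finite set of $z$, the equation $f_t(z)=\zeta z$ holds for
\[
t=\tau(z):=\frac{s-S_2(z)}{S_1(z)-S_2(z)}.
\]
The rational function $\tau$ is not constant, since $\tau(0)=n_1s\neq0$ while $\tau$ vanishes on the non-empty set $O_1\setminus\{0,\infty\}$. Differentiating the identity $\tau S_1+(1-\tau)S_2=s$, we find that the multiplier of $\gamma^{-1}f_{\tau(z)}$ at its fixed point $z$ is
\[
\mu(z)=1-\frac{z\,\tau'(z)\,(S_1(z)-S_2(z))}{\zeta s^2}.
\]
The function $\mu-1$ vanishes at $0$ but not identically. So $\mu$ is a non-constant rational function, and $|\mu|<1$ on a non-empty open set. Choose $z_0$ in this set, outside the finite set above, with trivial stabiliser and with $\tau(z_0)\notin\{0,1,\infty\}$. Put $f=f_{\tau(z_0)}$. Since $f^e=(\gamma^{-1}f)^e$, all points of $\Gamma z_0$ are attracting fixed points of $f^e$.

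\emph{Step 4: Global convergence.} By (D1), the $f$-cycle of $z_0$ attracts a critical point $c$ of $f$. An element of $\Gamma$ that fixes $c$ fixes every $f^n(c)$, hence it fixes $z_0$ and is the identity. Thus $\Gamma c$ has $|\Gamma|$ points and is the entire critical set of $f$. All critical orbits therefore converge to cycles in $\Gamma z_0$. By (D1) and (D3), $f^e$ is reliable with attractor $\Gamma z_0$.
\end{proof}

\begin{lemma}\label{l:31}
The icosahedral group commutes with a reliable map of degree $31$ whose attractor is the orbit of the $20$ face centres.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:centre} with weight $1$ at the $20$ face centres and weight $-19/12$ at the $12$ vertices. The resulting map $f$ has degree $31$ and fixes the face centres with multiplier $0$. In a coordinate in which a face centre is $0$ and its stabiliser acts linearly, $f(z)=zg(z^3)$ with $g(0)=0$. So each face centre is a critical point of multiplicity at least three. This accounts for all $60$ critical points, and (D1), (D3) apply.
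\end{proof}

\section{Towers and chains of M\"obius extensions}

We now translate the height into Galois theory. The first lemma is the twisting construction of \cite{DM}.

\begin{lemma}\label{l:twist}
Let $L/k$ be M\"obius, let $\Gamma$ be the image of $\rho$, and let $\phi$ be as in Lemma \ref{l:mob}\,{\rm(i)}. Suppose that $f$ is reliable, commutes with $\Gamma$, and has a single orbit $\Gamma a$ as attractor. Then $T=\phi^{-1}f\phi$ is a generally convergent algorithm over $k$ with irreducible output. Its output field is the fixed field of $\rho^{-1}(\operatorname{Stab}_\Gamma a)$.
\end{lemma}

\begin{proof}
We have $\sigma(T)=\phi^{-1}\rho(\sigma)f\rho(\sigma)^{-1}\phi=T$, so $T\in k(z)$. Outside a proper subvariety of $V$, the map $T_v$ is conjugate to $f$ by a M\"obius transformation that depends locally holomorphically on $v$. Hence the iterates converge on an open dense set of full measure, and the limits are the points of $\phi^{-1}(\Gamma a)$. Since $\sigma(\phi^{-1}(a))=\phi^{-1}(\rho(\sigma)a)$, these points form one Galois orbit, with the stated stabiliser.
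\end{proof}

\begin{prop}\label{p:chain}
One has $h(E/k)\le n$ if and only if $E$ embeds over $k$ in the last field of a chain $k=M_0\subset\dots\subset M_n$ in which every $M_j/M_{j-1}$ is M\"obius, possibly trivial. In that case an irreducible tower of height at most $n$ computes $E/k$.
\end{prop}

\begin{proof}
Given such a chain, omit the trivial steps and apply Proposition \ref{p:free} and Lemma \ref{l:twist} to the others.

Conversely, given a tower, let $L_j/k_{j-1}$ be the field of $T_j$ and put $M_j=L_1\cdots L_j$. Then $M_j\supset k_j$ for all $j$, and $M_j=L_jM_{j-1}$ is M\"obius over $M_{j-1}$ by base change.
\end{proof}

Our lower bound is a version of the fixed point method for abelian subgroups, cf.\ \cite{RY}.

\begin{lemma}\label{l:rank}
Let $N=\C(s_1,\dots,s_d)$ be a finite Galois extension of $k$. If $\Gal(N/k)$ has a subgroup $A\cong C_2^m$ which acts linearly on $s_1,\dots,s_d$, then $h(N/k)\ge m$.
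\end{lemma}

\begin{proof}
After a linear change of variables, $A$ acts by changes of sign. It then preserves the valuation of $N$ that assigns to a polynomial its lexicographically least exponent. This valuation has residue field $\C$. Extend it to $\bar k$; the residue field is still $\C$. Let $D\subset\Gal(\bar k/k)$ be the group of those $\sigma$ that preserve the extended valuation and restrict to an element of $A$. All extensions of the valuation are conjugate under $\Gal(\bar k/N)$, so $D$ maps onto $A$. The reduction map $\PP^1(\bar k)\to\PP^1(\C)$ is invariant under $D$ and commutes with $\PGL_2(\C)$.

Let $M_0\subset\dots\subset M_n$ be a chain as in Proposition \ref{p:chain} with $N\subset M_n$. Let $(\rho_j,w_j)$ be the data of $M_j/M_{j-1}$, and put $D_j=D\cap\Gal(\bar k/M_j)$. By \eqref{eq:w}, $\rho_j$ embeds $D_{j-1}/D_j$ in the stabiliser of the reduction of $w_j$. A finite subgroup of $\PGL_2(\C)$ with a fixed point is cyclic. As $D_n$ acts trivially on $N$, the group $A$ has a filtration with $n$ cyclic quotients. Hence $m\le n$.
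\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
Take a chain as in Proposition \ref{p:chain}, and let $G_j$ be the image of $\Gal(\bar k/M_j)$ in $G$. Then $G_j$ is normal in $G_{j-1}$, and $G_{j-1}/G_j$ is a quotient of $\Gal(M_j/M_{j-1})$. Moreover, $G_n$ lies in a conjugate of $H$. Conjugating the chain of groups gives $\ell(G,H)\le n$.

Conversely, let $(G_j)$ be a chain of length $\ell(G,H)<\infty$, and let $F_j$ be the fixed field of $G_j$. If $M$ is a finite extension of $F_{j-1}$, then $F_jM/M$ is Galois and its group is a M\"obius group. By Lemma \ref{l:mob}\,(ii), two M\"obius steps lead from $M$ to a field containing $F_j$, and one step suffices if $\dim V=1$. Induction on $j$ gives the upper bounds.

Finally, $\ell(C_2^{2n},1)=n$. The extension of $\C(t)$ by the square roots of $t-1,\dots,t-2n$ therefore has height $n$. The extension $\C(s_1,\dots,s_{2n})/\C(s_1^2,\dots,s_{2n}^2)$ has the same group, and it has height $2n$ by Lemma \ref{l:rank}.
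\end{proof}

\section{Definition of the algorithm}

We can now assemble the tower and show that it cannot be improved.

\begin{de}[Two-limit algorithm]\label{d:alg}
Let $p\in k[x]$ be separable of degree at most five, with splitting field $N$. Make $p$ monic, and raise its degree to five by multiplying with linear factors over $\C$, keeping it separable. Take $r$ from Theorem \ref{th:radical} and put $m=[k(r):k]\in\{1,2,4\}$, so that $r^m\in k$. The first iteration is Newton's method
\[
T_1(z)=\frac{(m-1)z^m+r^m}{mz^{m-1}}\in k(z).
\]
The second iteration $T_2\in k(r)(z)$ is obtained by applying Proposition \ref{p:free} and Lemma \ref{l:twist} to $N(r)/k(r)$. An iteration is omitted if the corresponding extension is trivial.
\end{de}

\begin{proof}[Proof of Theorem \ref{th:main}]
(i) The map $T_1$ is conjugate by $z\mapsto z/r$ to Newton's map for $z^m-1$. So it is generally convergent, its output is irreducible, and its output field is $k(r)$. By Lemma \ref{l:twist}, $T_2$ has irreducible output and output field $N(r)$.

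(ii) Suppose that a tower of height one computes a root. The field of its algorithm is Galois over $K_d$ and contains a root, so it contains $N_d$. Then $h(N_d/K_d)\le1$ by Proposition \ref{p:chain}. This contradicts Lemma \ref{l:rank} with $A=\langle(12),(34)\rangle$.

(iii) Write $K=K_5$ and $N=N_5$. Let $K\subset k_1\subset k_2$ be the fields of the tower. Let $L_j$ be the field of $T_j$, and write $T_j=\phi_j^{-1}f_j\phi_j$ as in Theorem \ref{th:rigid}.

\emph{Step 1: The Galois groups.} The group $\Gal(NL_1/L_1)$ is normal in $S_5$, and the quotient is a M\"obius group. So it contains $A_5$, and the same holds for $\Gal(Nk_1/k_1)$. In particular, the general quintic is irreducible over $k_1$. The Galois extension $L_2/k_1$ contains a root, so it contains $Nk_1$. The only non-solvable M\"obius group is $A_5$. It follows that $\Gal(L_2/k_1)\cong A_5$, that $L_2=Nk_1$, and that $\delta\in k_1$.

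If $k_1=K(\delta)$, then $N/K(\delta)$ would be M\"obius. This is excluded by Proposition \ref{p:chain} and Lemma \ref{l:rank} with $A=\langle(12)(34),(13)(24)\rangle$. Hence $[k_1:K]\ge4$.

\emph{Step 2: The degree of $T_1$.} By Step 1 and Theorem \ref{th:rigid}, at least four fixed points of $f_1$ attract an open set. They are not repelling, because only countably many orbits converge to a repelling fixed point. The map $f_1$ has $\deg f_1+1$ fixed points, counted with multiplicity. By (D2), one of them is repelling or multiple. Therefore $\deg f_1\ge4$.

\emph{Step 3: The degree of $T_2$.} The map $f_2$ commutes with an icosahedral group $\Gamma$ and has a non-repelling fixed point $a$. Let $a'$ be a fixed point as in (D2). The group $\Gamma$ has one orbit of size $12$, and all other orbits have size at least $20$. So if $a'\notin\Gamma a$, then $f_2$ has at least $32$ fixed points.

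If $a'\in\Gamma a$, then $a$ has multiplier $1$. Let $e$ be the order of its stabiliser. In a suitable coordinate, $a=0$ and $f_2(z)=zg(z^e)$ with $g(0)=1$. Thus $a$ is a fixed point of multiplicity at least $e+1$, and $\Gamma a$ accounts for at least $60(e+1)/e$ fixed points. In both cases $\deg f_2\ge31$.

\emph{Step 4: Equality.} Take $T_1$ from Definition \ref{d:alg}. Step 1, applied to the tower defined there, shows that $m=4$ and $\Gal(N(r)/K(r))=A_5$. Construct $T_2$ by Lemma \ref{l:twist} from the map of Lemma \ref{l:31}. Its output is irreducible, and its output field is the fixed field of a subgroup of order three in $A_5$. Such a subgroup is generated by a $3$-cycle, so this field contains two roots.
\end{proof}

\begin{remark}[The two limits]
Consider the tower of Definition \ref{d:alg} for the general polynomial $p$ of degree $d\in\{4,5\}$. Write the coefficients of $T_2$ as polynomials in $r$ over $K_d$, and let $T_{2,u}$ be the map obtained by substituting $u$ for $r$. The roots of $p$ are the components of $\Phi(r,\xi)$, where $\xi$ is the output of $T_2$ and $\Phi$ is a $d$-tuple of polynomials over $K_d$. For starting points $z_1,z_2$ put
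\[
\Psi_{n_2,n_1}=\Phi\big(u,\,T_{2,u}^{\,n_2}(z_2)\big),\qquad u=T_1^{\,n_1}(z_1).
\]
By continuity in $u$, the iterated limit $\lim_{n_2\to\infty}\lim_{n_1\to\infty}\Psi_{n_2,n_1}$ exists and lists all roots of $p$, for $(p,z_1,z_2)$ in an open dense set of full measure. This is the form in which towers appear in \cite{AHS}.
\end{remark}

\section{Explicit formulas and parallel iterations}

\subsection{The fourth root for Hermite's normal form}
By a theorem of Hermite, see \cite{BR}, a rational Tschirnhaus transformation brings the general quintic to the form
\[
p(x)=x^5+10\alpha x^3+5\beta x+4\gamma .
\]
For such polynomials we write out the construction of Section \ref{s:radical}, assuming that
\[
\kappa:=\beta(\beta-4\alpha^2)(\beta-9\alpha^2)\ne0 .
\]
Identify $U_k$ with the elements of trace zero in $k[x]/(p)$. A basis is
\[
e_1=x^4+10\alpha x^2+4\beta,\qquad e_2=x^2+4\alpha,\qquad e_3=x,\qquad e_4=x^3+4\alpha x .
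\]
By Newton's identities the Gram matrix of $q$ is $-20B$, where
\[
B=\begin{pmatrix}
-\beta^2&-\alpha\beta&\gamma&0\\
-\alpha\beta&\beta-6\alpha^2&0&\gamma\\
\gamma&0&\alpha&\beta-6\alpha^2\\
0&\gamma&\beta-6\alpha^2&36\alpha^3-7\alpha\beta
\end{pmatrix},
\qquad \Delta=5\cdot20^4\det B .
\]
Put $\nu=\alpha\beta^2(\beta-5\alpha^2)+\gamma^2(\beta-6\alpha^2)$ and
\begin{align*}
y&=x/p'(x),\\
y'&=20\big(-6\I\alpha\gamma\beta^{-1}e_1+(2\I-1)\gamma e_2+\alpha\beta e_3+\beta e_4\big),\\
y''&=\big(\I\beta+3(1-\I)\alpha^2\big)e_1-(1+2\I)\alpha\beta e_2 .
\end{align*}
Euler's formulas for the traces of $x^j/p'(x)$ show that $y\in U_k$, that $b(y,e_j)=0$ for $j\le3$, and that $b(y,e_4)=1$. The upper left $3\times3$ minor of $B$ is $-\nu$, so $q(y)=\nu/(20\det B)$. Multiplying out gives
\begin{gather*}
q(y')=40000\,\nu=\Delta q(y),\qquad q(y'')=-20\beta\kappa,\\
b(y,y')=20\beta,\qquad b(y,y'')=b(y',y'')=0 .
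\end{gather*}
The radical \eqref{eq:r} and the resulting Tschirnhaus transformation are therefore
\[
r=\sqrt[4]{-4\Delta/\kappa^2},\qquad Y=y'+r\,y''+\tfrac12\kappa r^2\,y .
\]
For every choice of the fourth root, $Y$ is non-zero and $\sum_jY(x_j)=\sum_jY(x_j)^2=0$. The field $k(r)$ also contains $\sqrt\Delta=\pm\frac{\I}{2}\kappa r^2$.

\subsection{Parallel iterations}\label{s:par}
A more liberal count allows finitely many generally convergent algorithms over the same field to run side by side, and charges one limit for all of them. Such a layer can be run in series, so degrees $d\ge6$ remain out of reach. The next proposition shows that the index is then $1$ for the quartic and still $2$ for the quintic.

\begin{prop}
\begin{enumerate}[\rm(i)]
\item There are two generally convergent algorithms over $K_4$ such that all roots of the general quartic are rational functions of its coefficients and the two limits.
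\item No compositum of output fields of finitely many generally convergent algorithms over $K_5$ contains a root of the general quintic.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Subtract their mean from the roots, so that $\sum x_j=0$. For $j=1,2,3$ put $u_j=x_j+x_4$ and $\theta_j=u_j^2$. Then $u_1u_2u_3\in K_4$ and $2x_4=u_1+u_2+u_3$. The Galois group permutes the $\theta_j$; let $g\in K_4[x]$ be the monic cubic with these roots. Each of the triples
\[
\eta_j=1/g'(\theta_j),\qquad\eta_j'=\theta_j/g'(\theta_j)
\]
has sum zero. Hence $w=[\sqrt{\eta_1}:\sqrt{\eta_2}:\sqrt{\eta_3}]$ lies on the conic $X_1^2+X_2^2+X_3^2=0$, whose automorphism group is $\PGL_2(\C)$.

The group $\Gal(\bar K_4/K_4)$ acts on the three square roots by signed permutations lying over its permutations of the $\theta_j$. Modulo $\pm1$, this gives a homomorphism $\rho$ to $\PGL_2(\C)$ satisfying \eqref{eq:w}. The fixed field $L$ of its kernel is M\"obius over $K_4$ and contains all $\theta_j$ and all $\sqrt{\eta_i/\eta_j}$. Define $L'$ in the same way from the $\eta_j'$.

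The field $LL'$ contains $\sqrt{\theta_i/\theta_j}=\pm u_i/u_j$, hence $u_iu_j$, hence each $u_j$, and so all the roots. By Proposition \ref{p:free} and Lemma \ref{l:twist}, $L$ and $L'$ are output fields of algorithms with irreducible output. Finally, $L\otimes_{K_4}L'$ is a product of copies of $LL'$, so the quartic splits over it. Its elements are polynomials over $K_4$ in the two limits.

(ii) Otherwise $N_5$ would lie in a compositum of M\"obius extensions of $K_5$. The group of each of them is solvable or $A_5$, so the group of the compositum is $S\times A_5^s$ with $S$ solvable. Under a surjection onto $S_5$, the image of $S$ is a solvable normal subgroup and hence trivial. Then $S_5$ would be a quotient of the perfect group $A_5^s$, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} J.~Ben-Artzi, M.~J. Colbrook, A.~C. Hansen, O.~Nevanlinna and M.~Seidel, \emph{Computing spectra -- on the Solvability Complexity Index hierarchy and towers of algorithms}, arXiv:1508.03280.

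\bibitem{BR} M.~Brassil and Z.~Reichstein, \emph{Hermite's theorem via Galois cohomology}, Arch. Math. (Basel) 112 (2019).

\bibitem{Cr1} S.~Crass, \emph{Dynamics of a soccer ball}, arXiv:1404.3170.

\bibitem{Cr2} S.~Crass, \emph{Completely solving the quintic by iteration}, arXiv:2006.01876.

\bibitem{DM} P.~Doyle and C.~McMullen, \emph{Solving the quintic by iteration}, Acta Math. 163 (1989), 151--180.

\bibitem{Ha} A.~C. Hansen, \emph{On the Solvability Complexity Index, the $n$-pseudospectrum and approximations of spectra of operators}, J. Amer. Math. Soc. 24 (2011), 81--124.

\bibitem{Kl} F.~Klein, \emph{Vorlesungen \"uber das Ikosaeder und die Aufl\"osung der Gleichungen vom f\"unften Grade}, Teubner, Leipzig, 1884.

\bibitem{Lam} T.~Y. Lam, \emph{Introduction to Quadratic Forms over Fields}, Grad. Stud. Math. 67, Amer. Math. Soc., 2005.

\bibitem{Ly} M.~Yu. Lyubich, \emph{The dynamics of rational transforms: the topological picture}, Russian Math. Surveys 41 (1986), no.~4, 43--117.

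\bibitem{Mc1} C.~McMullen, \emph{Families of rational maps and iterative root-finding algorithms}, Ann. of Math. 125 (1987), 467--493.

\bibitem{Mc2} C.~McMullen, \emph{Braiding of the attractor and the failure of iterative algorithms}, Invent. Math. 91 (1988), 259--272.

\bibitem{Mi} J.~Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton Univ. Press, 2006.

\bibitem{Na} O.~Nash, \emph{On Klein's icosahedral solution of the quintic}, Expo. Math. 32 (2014), 99--120.

\bibitem{RY} Z.~Reichstein and B.~Youssin, \emph{Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, with an appendix by J.~Koll\'ar and E.~Szab\'o, Canad. J. Math. 52 (2000), 1018--1056.

\bibitem{Se1} J.-P. Serre, \emph{Extensions icosa\'edriques}, S\'eminaire de Th\'eorie des Nombres de Bordeaux 1979--80, exp.~19.

\bibitem{Se2} J.-P. Serre, \emph{Cohomological invariants, Witt invariants, and trace forms}, in: Cohomological Invariants in Galois Cohomology, Univ. Lecture Ser. 28, Amer. Math. Soc., 2003.

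\bibitem{SS} M.~Shub and S.~Smale, \emph{On the existence of generally convergent algorithms}, J. Complexity 2 (1986), 2--11.

\bibitem{Sm} S.~Smale, \emph{On the efficiency of algorithms of analysis}, Bull. Amer. Math. Soc. 13 (1985), 87--121.

\end{thebibliography}

\end{document}
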